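\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\usepackage{parskip}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
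\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sr}{subrank}

\begin{document}

\title{Exact Thresholds for Hidden Restrictions and the Real Subrank of Gaussian Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks when a real Gaussian tensor can be mapped onto a prescribed smaller tensor by real linear maps acting on its modes. For every fixed order $p\ge3$ and for two basic targets, we show that solutions exist with high probability as soon as the number of free parameters reaches the number of equations. For the diagonal target, this determines the real subrank: a Gaussian $d\times\cdots\times d$ tensor has real subrank $\lfloor(pd-p+1)^{1/(p-1)}\rfloor$ with probability tending to one. This is the generic complex value, which over the reals was known to occur only with positive probability~\cite{BDE}. For a Gaussian target, we obtain an exact detection threshold. The restriction of the tensor to hidden random $n$-dimensional subspaces can be distinguished without error from an independent tensor if $d<n^{p-1}/p+(n+1)/2$. For all other $d$, no test asymptotically beats a random guess.
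\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many questions about multiway arrays come down to whether one array can be obtained from another by applying a linear map along each axis. The smaller array is then called a \emph{restriction} of the larger one. For matrices, such questions are answered by the rank and the singular values. For tensors of order three or more there is no comparable normal form, and one must decide whether a large system of polynomial equations has a solution.

Restrictions appear in several fields. In algebraic complexity, a tensor is a multilinear map and a restriction is a reduction. The size of the largest diagonal restriction, Strassen's \emph{subrank}~\cite{Strassen}, counts the independent scalar products that one evaluation of the map can perform. In data analysis, a large tensor is often compressed by projecting each mode onto a subspace. If the subspaces are not disclosed, one may ask whether the compressed tensor can still be linked to its source.

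Both problems have an obvious necessary condition. A random tensor cannot restrict to a given target when the equations outnumber the free parameters. Over the complex numbers, sufficiency can be proved by finding a single point at which a differential is surjective. Over the reals, such a point only yields an open set of solvable instances, and this set can be very small. For example, the probability that a Gaussian $d\times d\times2$ tensor has real rank equal to the generic complex rank tends to zero rapidly~\cite{BF}.

The subrank illustrates the difference. A generic complex $d\times d\times d$ tensor has subrank $\lfloor\sqrt{3d-2}\rfloor$~\cite{DMZ,PSS}. Biaggi, Draisma, and Eggleston~\cite{BDE} showed that several real subranks can each have positive probability in the same format, and that the complex value is the largest of them. These results do not say which value a large random real tensor takes. The best lower bound we know of that holds with high probability is $\lfloor\sqrt d\rfloor$, which follows from their lemma on spanning sets of slices.

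We determine this value. If $A$ is a real Gaussian $d\times d\times d$ tensor, then with probability tending to one,
\[
        \sr_\R(A)=\big\lfloor\sqrt{3d-2}\big\rfloor .
\]
The analogous formula holds in every fixed order $p\ge3$ and for all formats with comparable sides. The same argument solves the linkage problem. A random $n$-dimensional compression of $A$ passes from perfectly detectable to undetectable between two consecutive values of $d$, exactly where the parameter count predicts.

\subsection{Related literature}

\paragraph{Subrank.}
Derksen, Makam, and Zuiddam~\cite{DMZ} found the order of growth of the generic subrank over algebraically closed fields and proved the upper bound given by the parameter count. Pielasa, \v Safr\'anek, and Shatsila~\cite{PSS} found its exact value in every order and format. For real tensors of order three, the paper~\cite{BDE} compares real and complex subrank, shows that the subranks of positive probability form an interval, and determines this interval in several small formats.

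\paragraph{Real solutions of random equations.}
Rank probabilities of real Gaussian tensors have been studied in special formats~\cite{BF,BER}, and expected numbers of real lines on random hypersurfaces were computed in~\cite{BLLP}. The work closest to ours in method is that of Subag~\cite{Subag}, who used the second moment to show that large Gaussian polynomial systems on a sphere have real zeros. There the overlap of two candidate solutions is a scalar. Here it is a tuple of matrices of growing size, and the second moment has singularities wherever two candidates share a subspace in every mode. Over finite fields, a second moment over subspaces was used by Eberhard and Sabatini~\cite{ES} for isotropic spaces of random alternating maps.

\paragraph{Detection under a hidden transformation.}
Sharp thresholds for detecting correlation under hidden permutations were obtained by Wu, Xu, and Yu~\cite{WXY} for two Gaussian graphs, and by Ameen and Hajek~\cite{AH} for any fixed number. Both use a truncated second moment. Our treatment of small overlaps expands a Gaussian determinant into traces, as in~\cite{AH}. Truncation for spiked tensors was studied by Perry, Wein, and Bandeira~\cite{PWB}. Chatterjee and Diaconis~\cite{CD} considered a discrete counterpart of our problem, namely whether one random graph is an induced subgraph of another. Average-case algorithms for orthogonal equivalence of tensors of equal size are given in~\cite{CEMQ}.

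\subsection{Contributions}

First, we find the exact threshold for detecting a hidden restriction, including the case in which parameters and equations are equal in number. The main step is a pointwise bound on the second-moment integrand that holds across all of its singularities. It shows that the parameter count is the only tight constraint.

Second, we apply this bound to the orbit of the diagonal tensor and obtain the real subrank of a Gaussian tensor. The proof does not use the complex lower bounds of~\cite{DMZ,PSS}.

\paragraph{Organization.}
The two problems are defined in \Cref{sec:problem}, and the theorems are stated in \Cref{sec:results}. \Cref{sec:ach} contains the dimension counts. \Cref{sec:converse} develops the second-moment bound and proves that detection is impossible from the threshold on. \Cref{sec:subrank} treats the subrank. Supporting lemmas are proved in the appendices.

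\section{Problem Formulation}\label{sec:problem}

The order $p\ge3$ is fixed throughout. Let $A\in\R^{d_1}\otimes\cdots\otimes\R^{d_p}$ have independent standard Gaussian entries. For $n\le\min_jd_j$, set
\[
        \V=(\R^n)^{\otimes p},\qquad M=n^p,\qquad N=d_1\cdots d_p,\qquad D=\sum_{j=1}^pn(d_j-n).
\]
For a tuple of matrices $X=(X_1,\dots,X_p)$, write $X\cdot A=(X_1\otimes\cdots\otimes X_p)A$. The \emph{real subrank} $\sr_\R(A)$ is the largest $n$ for which there are $X_j\in\R^{n\times d_j}$ with
\[
        X\cdot A=\langle n\rangle\coloneqq\sum_{i=1}^ne_i\otimes\cdots\otimes e_i .
\]

Let $\calO=O(n)^p$, and let $\calS$ be the manifold of tuples $U$ with $U_j\in\R^{n\times d_j}$ and $U_jU_j^\top=I_n$. It has dimension $D+p\binom n2$. In the testing problem we take $d_1=\cdots=d_p=d$ and observe $A$ together with a tensor $B\in\V$. Under the \emph{null law} $\Q$, the tensor $B$ is standard Gaussian and independent of $A$. Under the \emph{planted law} $\P$,
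\[
        B=U\cdot A,
\]
where $U$ is uniform on $\calS$, independent of $A$, and unobserved. Each of $A$ and $B$ is standard Gaussian under both laws.

\paragraph{Additional notation.}
Entries of $b\in\V$ are indexed by $\bi=(i_1,\dots,i_p)\in[n]^p$. A \emph{slice} is an index set $\{\bi:i_j=a\}$. We write $K\cdot_jb$ for the action of a matrix on mode $j$ alone, $b_{(j)}$ for the $n\times n^{p-1}$ flattening along that mode, and $\|b\|$ for the Euclidean norm. The density of $\mathcal N(0,\sigma^2I)$ on $\V$ is $\varphi_\sigma$, and $\varphi=\varphi_1$. Limits are taken as $n\to\infty$. Positive constants $c,C$, and those hidden in $O(\cdot)$, depend only on $p$ and on a bound for $\max_jd_j/\min_jd_j$.

\paragraph{Detection.}
The smallest possible sum of the two error probabilities of a test is $1-\TV(\P,\Q)$. We say that \emph{weak detection} is impossible if $\TV(\P,\Q)\to0$.

\section{Main Results}\label{sec:results}

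Define the test statistic and the critical dimension by
\[
        T(A,B)=\min_{U\in\calS}\|B-U\cdot A\|,
        \qquad
        d_\star=\frac{n^{p-1}}p+\frac{n+1}2 .
\]
When all sides equal $d$, the condition $d\ge d_\star$ is the same as $\dim\calS\ge M$.

\begin{theorem}[Achievability]\label{thm:positive}
If $n\le d<d_\star$, then $\P(T=0)=1$ and $\Q(T=0)=0$.
\end{theorem}

This is a dimension count. The next theorem shows that nothing more is possible.

\begin{theorem}[Converse]\label{thm:negative}
If $d\ge d_\star$, then $\TV(\P,\Q)\to0$. In particular, $\Q(T=0)\to1$: with high probability, an independent Gaussian tensor is exactly equal to $U\cdot A$ for some $U\in\calS$.
\end{theorem}

The third theorem concerns the diagonal target.

\begin{theorem}[Real subrank]\label{thm:subrank}
Let $d_1,\dots,d_p\to\infty$ with $\max_jd_j/\min_jd_j$ bounded. Then, with probability tending to one,
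\[
        \sr_\R(A)=\Big\lfloor(d_1+\cdots+d_p-p+1)^{1/(p-1)}\Big\rfloor .
\]
\end{theorem}

By~\cite{PSS}, the right-hand side is the generic complex subrank of these formats. Thus the real and complex subranks of a large Gaussian tensor agree with high probability. The theorem does not exclude smaller subranks on open sets of small measure, and the proof gives no efficient way to find the maps.

\section{Achievability of detection}\label{sec:ach}

\begin{proof}[Proof of \Cref{thm:positive}]
Under $\P$ we have $T=0$ by construction. For fixed $A$, the set $\{U\cdot A:U\in\calS\}$ is a smooth image of a manifold of dimension less than $M$. It is therefore Lebesgue-null in $\V$, and $\Q(T=0)=0$.
\end{proof}

The upper bound in \Cref{thm:subrank} follows from a similar count, due to~\cite{DMZ}. If $\sr_\R(A)\ge k$, there are rank-$k$ matrices $X_j\in\R^{k\times d_j}$ with unit rows such that $X\cdot A$ vanishes off the diagonal. The tuples $X$ form a set of dimension $k\sum_j(d_j-1)$, and each imposes $k^p-k$ independent linear conditions on $A$. When the conditions outnumber the parameters, these $A$ form a semialgebraic set of dimension less than $N$. Hence, almost surely,
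\begin{equation}\label{eq:upper}
        \sr_\R(A)^{p-1}\le d_1+\cdots+d_p-p+1 .
\end{equation}

\section{Impossibility of detection}\label{sec:converse}

We add a very small amount of noise to $B$, bound a truncated second moment, and then remove the noise. \Cref{sec:LR} expresses the second moment through the overlaps of two copies of $U$, and \Cref{sec:trunc} defines the truncation. \Cref{sec:large,sec:small} treat large and small overlaps, and \Cref{sec:final} concludes.

The estimates will be reused for the subrank, so we allow unequal sides. Until \Cref{sec:final} we assume only that
\begin{equation}\label{eq:window}
        \sum_jd_j=n^{p-1}+O(n),
        \qquad
        \theta\coloneqq p\min_j\alpha_j\ge c,
        \qquad\text{where }\ \alpha_j\coloneqq\frac{d_j}{d_1+\cdots+d_p}.
\end{equation}
Then $d_j=\alpha_jn^{p-1}+O(n)$. For equal sides, $\theta=1$.

\subsection{The likelihood ratio}\label{sec:LR}

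Set
\[
        \eta=\exp(-e^n),\qquad\rho=\sqrt{1-\eta^2}.
\]
Let $\P_\eta$ be the law of $(A,\rho\,U\cdot A+\eta Z)$, where $Z\in\V$ is an independent standard Gaussian tensor. Its likelihood ratio with respect to $\Q$ is
\[
        L(A,b)=\E_U\big[L_U(A,b)\big],
        \qquad
        L_U(A,b)=\frac{\varphi_\eta(b-\rho\,U\cdot A)}{\varphi(b)} .
\]
For an $\calO$-invariant probability measure $\nu$ on $\V$, define
\[
        W_\nu(A)=\int L(A,b)\,\nu(\dd b).
\]
Let $\nu_B$ be the law of $O\cdot B$ for fixed $B$ and uniform $O\in\calO$. Since $L(A,O\cdot b)=L(A,b)$, we have $W_{\nu_B}(A)=L(A,B)$.

For independent uniform $U,U'\in\calS$, define the \emph{overlaps}
\[
        R_j=U_jU_j'^{\top},\qquad\bR=R_1\otimes\cdots\otimes R_p .
\]
The $R_j$ are independent, and $R_j$ is distributed as an $n\times n$ corner of a Haar matrix in $O(d_j)$. Given $U$ and $U'$, the tensors $\rho\,U\cdot A+\eta Z$ and $\rho\,U'\cdot A+\eta Z'$, with independent noises, are standard Gaussian with cross-covariance $\rho^2\bR$. Let $K_\bR(b,b')$ be their joint density divided by $\varphi(b)\varphi(b')$. Then $\E_A[L_U(A,b)L_{U'}(A,b')]=K_\bR(b,b')$, and so
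\begin{equation}\label{eq:second}
        \E_A[W_\nu^2]=\E_R[\calK_\nu(R)],
        \qquad
        \calK_\nu(R)\coloneqq\iint K_\bR(b,b')\,\nu(\dd b)\,\nu(\dd b').
\end{equation}

For an array $x=(x_{ji})\in[0,1)^{p\times n}$, put
\begin{gather*}
        \ell_{ji}=-\log(1-x_{ji}),\qquad r=\sum_{j,i}x_{ji},\\
        s_\bi=\prod_{j=1}^p\sqrt{x_{ji_j}},\qquad
        \lambda_\bi=-\log(1-s_\bi^2),\qquad
        w_\bi=\frac{s_\bi}{1+s_\bi}.
\end{gather*}
Unless stated otherwise, $x_{j1}\ge\cdots\ge x_{jn}$ are the eigenvalues of $\rho^{4/p}R_jR_j^\top$. The $s_\bi$ are then the singular values of $\rho^2\bR$. Because $\nu$ is invariant, each $R_j$ may be replaced in $\calK_\nu$ by the diagonal matrix of its singular values. The bivariate Gaussian density then gives
\begin{equation}\label{eq:kernel}
        \calK_\nu(R)=\iint\exp\bigg\{\sum_\bi\Big[\frac{\lambda_\bi}2+w_\bi b_\bi b'_\bi-\frac{e^{\lambda_\bi}-1}2(b_\bi-b'_\bi)^2\Big]\bigg\}\,\nu(\dd b)\,\nu(\dd b').
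\end{equation}

The following lemma measures the cost of a large overlap. Set $a_{ji}=d_j-2n+2i-1$, so that
\begin{equation}\label{eq:codim}
        \sum_{i\le k}a_{ji}=k(d_j-2n+k).
\end{equation}
This is the codimension of the condition that two $n$-dimensional subspaces of $\R^{d_j}$ share a $k$-dimensional subspace.

\begin{lemma}\label{lem:overlap}
$\E\exp\big(\tfrac12\sum_{j,i}a_{ji}\ell_{ji}\big)\le\exp(Cn^2\log n)$.
\end{lemma}

\begin{proof}
By independence we may treat one mode and drop the index $j$. The eigenvalues $y_1>\cdots>y_n$ of $RR^\top$ have the Jacobi density~\cite[Section~3.3]{Muirhead}
\[
        \frac1{Z_{n,d}}\prod_{i<k}(y_i-y_k)\prod_iy_i^{-1/2}(1-y_i)^{(d-2n-1)/2},\qquad y_i\in(0,1).
\]
Confine the $y_i$ to $n$ subintervals of $[0,1/d]$ with lengths and gaps $1/(2nd)$. This shows that $Z_{n,d}\ge n^{-Cn^2}$. Since $y_i-y_k\le1-y_k$, the density is at most $n^{Cn^2}\prod_iy_i^{-1/2}(1-y_i)^{a_i/2-1}$.

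Let $t_i=-\log(1-y_i)$ and $\tau=-\log(1-\rho^{4/p})=O(e^n)$. Then $\ell_i\le\min(t_i,\tau)$, so the expectation is at most
\[
        n^{Cn^2}\prod_{i=1}^n\int_0^\infty(1-e^{-t})^{-1/2}e^{-a_i(t-\tau)_+/2}\,\dd t
        \le n^{Cn^2}(C\tau)^n=\exp\big(O(n^2\log n)\big).\qedhere
\]
\end{proof}

\subsection{Truncating the planted measure}\label{sec:trunc}

Two properties of $\nu$ control the last two terms in~\eqref{eq:kernel}. Its tensors should not carry too much energy on a product of subspaces. It should also spread over $\kappa$ dimensions, without too many of them lying in one slice. For a constant $C_0$, let
\[
        \Pi_\kappa=\Big\{\pi\in[0,1]^{[n]^p}:\ \sum_\bi\pi_\bi=\kappa,\ \text{ and the sum of $\pi$ over each slice is at most }C_0n\Big\}.
\]

\begin{definition}\label{def:regular}
Let $0\le\kappa\le pn^2$. An $\calO$-invariant probability measure $\nu$ supported in $\{\|b\|^2\le2M\}$ is \emph{$\kappa$-regular} if the following hold.
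\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For every $b$ in the support and every array $x\in[0,1)^{p\times n}$,
\[
        \sum_\bi w_\bi b_\bi^2\le\theta\sum_\bi w_\bi+\frac{\theta\,n^{p-1}r}{1000p}+C_0n^2\log n .
\]
\item\label{R2} For every $y\in\V$ and all positive weights $(h_\bi)$,
\[
        \int\exp\Big\{-\frac12\sum_\bi h_\bi(b_\bi-y_\bi)^2\Big\}\,\nu(\dd b)
        \le n^{C_0n^2}\max_{\pi\in\Pi_\kappa}\prod_\bi h_\bi^{-\pi_\bi/2}.
\]
\end{enumerate}
\end{definition}

We fix $C_0=C_0(p)$ large enough for \Cref{lem:event,lem:unit}, both of which are proved in \Cref{app:regular}.

\begin{lemma}\label{lem:event}
Let $\theta=1$. There is a set $\calE\subset\V$ of standard Gaussian measure $1-o(1)$ such that $\nu_B$ is $p\binom n2$-regular for every $B\in\calE$.
\end{lemma}

The truncated likelihood ratio is $L(A,B)\Ind_{\{B\in\calE\}}$. We split the average in~\eqref{eq:second} according to the event
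\[
        \calU=\Big\{\sum_j\|R_j\|_\F^2\le r_0\Big\},\qquad r_0=n^{3-p}\log^2n .
\]

\subsection{Large overlaps}\label{sec:large}

We begin with an inequality for a single entry. The index $\bi$ is omitted.

\begin{lemma}\label{lem:scalar}
Let $x_1,\dots,x_p\in[0,1)$, and define $\ell_j,s,\lambda,w$ as above. Let $\bar x$ and $\bar\ell$ be the arithmetic means of the $x_j$ and of the $\ell_j$, and let $m=\min_j\ell_j$. Then $m-\log p\le\lambda\le m$, and
\begin{equation}\label{eq:scalar}
        \lambda+2\theta w\le\sum_j\alpha_j\ell_j-\frac\theta{400}(\bar\ell-m)-\frac{\theta\bar x}{250}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\max_j(1-x_j)\le1-\prod_jx_j\le\sum_j(1-x_j)$.

Next we show that
\begin{equation}\label{eq:calculus}
        \log(1+z+z^2)\ge\frac{2z^{3/2}}{1+z^{3/2}}+\frac z{100},\qquad0\le z\le1 .
\end{equation}
The function $2\sqrt z/(1+z^{3/2})$ increases until $z^{3/2}=1/2$, where it attains its maximum $2^{5/3}/3<1.06$. On $[0,1/4]$ it is at most $8/9$, and there~\eqref{eq:calculus} follows from $e^z\le1+z+z^2$. On $[1/4,1]$ it suffices to prove $e^{1.07z}\le1+z+z^2$. The function $(e^{1.07z}-1)/z-1-z$ is convex. It is negative at both endpoints, because $e^{0.2675}<1.31<21/16$ and $e^{1.07}<3$. This proves~\eqref{eq:calculus}.

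Let $z=s^{2/p}$ be the geometric mean of the $x_j$, and note that $s\le z^{3/2}$. The power series of $-\log(1-x)-x/100$ has nonnegative coefficients. Applying the AM--GM inequality to each term, and then~\eqref{eq:calculus}, gives
\[
        \bar\ell-\frac{\bar x}{100}\ge-\log(1-z)-\frac z{100}
        =\lambda+\log(1+z+\cdots+z^{p-1})-\frac z{100}\ge\lambda+2w .
\]
Also $m+2\bar x\ge\lambda+2w$, since $w\le z\le\bar x$. Averaging these two bounds with weights $399/400$ and $1/400$ yields
\[
        \lambda+2w\le\bar\ell-\frac{\bar\ell-m}{400}-\frac{\bar x}{250}.
\]
Multiply this by $\theta$, and add the inequalities $\lambda\le\ell_j$ with the nonnegative weights $\alpha_j-\theta/p$. The result is~\eqref{eq:scalar}.
\end{proof}

\begin{proposition}\label{prop:large}
Suppose that $\nu$ is $\kappa$-regular and $D+\kappa\ge M$. For all large $n$ and all $R$,
\begin{equation}\label{eq:pointwise}
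        2\log\calK_\nu(R)\le\sum_{j,i}a_{ji}\ell_{ji}-\frac{\theta\,n^{p-1}r}{500p}+Cn^2\log n .
\end{equation}
Consequently $\E[\calK_\nu(R)\Ind_{\calU^c}]\le\exp(-cn^2\log^2n)$, uniformly in $\nu$.
\end{proposition}

\begin{proof}
In~\eqref{eq:kernel}, bound the middle term using $2b_\bi b'_\bi\le b_\bi^2+b_\bi'^2$ and~\ref{R1}. For the last term, set $h_\bi=e^{\lambda_\bi}/M$. Then $e^{\lambda_\bi}-1\ge h_\bi-1/M$ and $\|b-b'\|^2\le8M$. Hence~\ref{R2} applies at the cost of a factor $e^4M^{\kappa/2}$. For some $\pi\in\Pi_\kappa$ we obtain
\[
        2\log\calK_\nu(R)\le\sum_\bi\big(\lambda_\bi+2\theta w_\bi-\pi_\bi\lambda_\bi\big)+\frac{\theta\,n^{p-1}r}{500p}+Cn^2\log n .
\]
Apply \Cref{lem:scalar} to each $\bi$, using $\lambda_\bi\ge m_\bi-\log p$ in the term with $\pi_\bi$. Since $\sum_\bi\bar x_\bi=n^{p-1}r/p$, inequality~\eqref{eq:pointwise} follows once we show
\begin{equation}\label{eq:linear}
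        \sum_\bi\Big(\sum_j\alpha_j\ell_{ji_j}-\pi_\bi m_\bi\Big)-\sum_{j,i}a_{ji}\ell_{ji}
        \le\frac\theta{400}\sum_\bi(\bar\ell_\bi-m_\bi).
\end{equation}

For $t\ge0$, let $k_j=|\{i:\ell_{ji}>t\}|$ and $k=\sum_jk_j$. The $\ell_{ji}$ decrease in $i$, so $\{\bi:m_\bi>t\}$ is the box $[k_1]\times\cdots\times[k_p]$. By~\eqref{eq:codim}, inequality~\eqref{eq:linear} is the integral over $t$ of
\begin{equation}\label{eq:box}
        g(k_1,\dots,k_p)\le\frac\theta{400}\Big(\frac{n^{p-1}k}p-\prod_jk_j\Big),
\end{equation}
where
\[
        g(k_1,\dots,k_p)=\sum_jk_j\big(\alpha_jn^{p-1}-d_j+2n-k_j\big)-\sum_{\bi\in[k_1]\times\cdots\times[k_p]}\pi_\bi .
\]
We prove~\eqref{eq:box} for all $k_j\in\{0,\dots,n\}$. At the two extreme corners,
\[
        g(0,\dots,0)=0,\qquad g(n,\dots,n)=M-D-\kappa\le0 .
\]
Changing one $k_j$ by one changes $g$ by $O(n)$, by~\eqref{eq:window} and the slice bound on $\pi$. Therefore $g\le Cn\min(k,pn-k)$. On the other hand, with $u=k/(pn)$, the AM--GM inequality gives
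\[
        \frac{n^{p-1}k}p-\prod_jk_j\ge M(u-u^p)\ge Mu(1-u)\ge\frac{n^{p-1}}{2p}\min(k,pn-k).
\]
Since $p\ge3$, this proves~\eqref{eq:box} for large $n$, and hence~\eqref{eq:pointwise}.

On $\calU^c$ we have $n^{p-1}r\ge\frac12n^2\log^2n$. The last assertion now follows from \Cref{lem:overlap}.
\end{proof}

\subsection{Small overlaps}\label{sec:small}

Define
\[
        S_j=-\log\det(I-R_jR_j^\top),\qquad
        Y=S_1\prod_{j\ge2}\|R_j\|_\F^2,\qquad
        \zeta=\frac{M^2}N=\prod_j\frac{n^2}{d_j}.
\]
By~\eqref{eq:window}, $\zeta$ is bounded. We also have $\|R_j\|_\op\to0$ in probability. Indeed, $R_j$ is distributed as the first $n$ columns of $(GG^\top)^{-1/2}G$ for a Gaussian $n\times d_j$ matrix $G$, and $n/d_j\to0$.

\begin{lemma}\label{lem:small}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $Y$ is bounded in probability, and $\E[e^{\Gamma Y}\Ind_\calU]\le e^{\Gamma\zeta}+o(1)$ for every constant $\Gamma>0$.
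\item $\E\big[\det(I-\rho^2\bR)^{-1}\Ind_\calU\big]\le1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $e^{-S_j}$ is Wilks' statistic. It is a product of independent $\mathrm{Beta}\big(\frac{d_j-n-i+1}2,\frac n2\big)$ variables, $1\le i\le n$~\cite[Section~10.5]{Muirhead}. Let $\psi$ be the digamma function. For $\xi\sim\mathrm{Beta}(a,b)$ and $0\le t<a-1$,
\[
        \log\E[\xi^{-t}]=\int_0^t\big(\psi(a+b-u)-\psi(a-u)\big)\,\dd u\le\frac{tb}{a-t-1},
\]
because $\psi'(x)\le1/(x-1)$. Hence, whenever $t\ge0$ and the denominator is positive,
\begin{equation}\label{eq:wilks}
        \log\E[e^{tS_j}]\le\frac{tn^2}{d_j-2n-1-2t}.
\end{equation}
Fix $\eps\in(0,1)$ and take $t=\eps d_j/4$. By Markov's inequality, outside an event of probability $e^{-c_\eps n^2}$ we have $S_j\le(1+\eps)n^2/d_j$ for all $j$. Since $\|R_j\|_\F^2\le S_j$, this implies $Y\le(1+\eps)^p\zeta$.

On $\calU$ we have $Y\le r_0^{p-1}S_1$, so~\eqref{eq:wilks} gives $\E[e^{2\Gamma Y}\Ind_\calU]\le\exp(\log^{O(1)}n)$. By Cauchy--Schwarz, the exceptional event contributes $o(1)$. Letting $\eps\to0$ proves (a).

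(b) Expanding the logarithm of the determinant gives
\[
        -\log\det(I-\rho^2\bR)=\sum_{k\ge1}\frac{\rho^{2k}}k\prod_j\Tr(R_j^k)=Y_1+Y_2,
\]
where $Y_1$ is the term with $k=1$.

The trace $\Tr R_j$ is a centered $\sqrt n$-Lipschitz function of a Haar matrix in $SO(d_j)$. It is therefore sub-Gaussian with variance proxy $O(n/d_j)$~\cite[Chapter~5]{Meckes}. On $\calU$ we have $|\Tr R_j|\le\sqrt{nr_0}$, so
\[
        |Y_1|\le(nr_0)^{(p-2)/2}\big((\Tr R_1)^2+(\Tr R_2)^2\big).
\]
Moreover, $(nr_0)^{(p-2)/2}\,n/d_j=O\big(n^{-(p-2)^2/2}\log^{p-2}n\big)=o(1)$. Thus $Y_1\Ind_\calU\to0$ in probability, and $\E[e^{4Y_1}\Ind_\calU]=O(1)$.

If $R$ has singular values $\sigma_i$, then $|\Tr R^k|\le\sum_i\sigma_i^k$. Also $\sum_{k\ge2}\sigma^k/k\le-\log(1-\sigma^2)$ for $0\le\sigma<1$. It follows that $|Y_2|\le Y$, and that the terms with $k\ge3$ total at most $\|R_2\|_\op Y$ in absolute value. This last quantity tends to zero in probability.

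For $k=2$, write $\Tr R_j^2=\sum_a(R_j)_{aa}^2+2\sum_{a<b}(R_j)_{ab}(R_j)_{ba}$. The first sum has mean $n/d_j$. The terms of the second are orthogonal in $L^2$, by invariance under sign changes of rows, and each has second moment at most $3/d_j^2$. So $\Tr R_j^2\to0$, and hence $Y_2\to0$, in probability.

By (a) and Cauchy--Schwarz, $e^{Y_1+Y_2}\Ind_\calU$ is bounded in $L^2$. Part (b) follows by uniform integrability.
\end{proof}

\subsection{Finishing the proof}\label{sec:final}

\begin{remark}[Reduction to the critical dimension]\label{rem:reduce}
It suffices to prove \Cref{thm:negative} for $d=\lceil d_\star\rceil$. Given a pair $(A,B)$, enlarge $A$ by adjoining fresh Gaussian entries, and apply an independent Haar rotation to each of its modes. This maps the null and planted laws to their counterparts in the larger dimension. By data processing, $\TV(\P,\Q)$ is nonincreasing in $d$.
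\end{remark}

Let $d=\lceil d_\star\rceil$. Then~\eqref{eq:window} holds with $\theta=1$, and $D+p\binom n2\ge M$. By~\eqref{eq:second}, \Cref{lem:event}, and \Cref{prop:large},
\[
        \E_\Q\big[L^2\Ind_{\{B\in\calE\}}\big]
        \le\E_B\E_R\big[\calK_{\nu_B}(R)\Ind_\calU\big]+o(1)
        =\E_R\big[\Ind_\calU\,\E_BK_\bR(B,B)\big]+o(1).
\]
The equality holds because $\calU$ and the law of $R$ are invariant under left and right multiplication by $\calO$.

Let $\Sigma=\rho^2\bR$. The product $K_\bR(b,b')\varphi(b)$ is the conditional density of the first tensor given the second. It equals the $\mathcal N(0,I-\Sigma\Sigma^\top)$ density evaluated at $b-\Sigma b'$. Setting $b'=b$ and integrating gives
\[
        \E_BK_\bR(B,B)=\det(I-\rho^2\bR)^{-1}.
\]
By \Cref{lem:small}(b), $\E_\Q[L^2\Ind_{\{B\in\calE\}}]\le1+o(1)$. Since $B$ is standard Gaussian under $\P_\eta$, we also have $\E_\Q[L\Ind_{\{B\in\calE\}}]=1-o(1)$. Thus $L\Ind_{\{B\in\calE\}}\to1$ in $L^2(\Q)$, and
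\begin{equation}\label{eq:noisyTV}
        \TV(\P_\eta,\Q)\to0 .
\end{equation}
The next lemma, proved in \Cref{app:noise}, completes the proof of \Cref{thm:negative}.

\begin{lemma}\label{lem:denoise}
For $d=\lceil d_\star\rceil$, the convergence~\eqref{eq:noisyTV} implies $\TV(\P,\Q)\to0$.
\end{lemma}

\section{The real subrank}\label{sec:subrank}

We now take $\nu$ to be a measure on tensors equivalent to $\langle n\rangle$. Showing that a random image meets a set by bounding the energy of a measure on that set is a classical device; see~\cite{Kahane}. Two further lemmas are needed. They are proved in \Cref{app:regular} and \Cref{app:noise}, respectively.

\begin{lemma}\label{lem:unit}
Let $\kappa=pn^2-(p-1)n$. There is a $\kappa$-regular measure supported on tensors $X\cdot\langle n\rangle$ of norm at most one, with all $X_j\in\R^{n\times n}$ invertible.
\end{lemma}

\begin{lemma}\label{lem:tube}
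Let $\calZ\subset\R^q$ be a coordinate projection of the real zero set of $n^{O(1)}$ polynomials of bounded degree in $n^{O(1)}$ variables. Let $G$ be standard Gaussian in $\R^q$. The probability that $G$ lies within distance $2\sqrt\eta$ of $\calZ$, but not in the interior of $\calZ$, tends to zero.
\end{lemma}

\begin{proof}[Proof of \Cref{thm:subrank}]
Let $n=\lfloor(\sum_jd_j-p+1)^{1/(p-1)}\rfloor$. By~\eqref{eq:upper}, we need only show that $\sr_\R(A)\ge n$ with high probability. Deleting slices cannot increase the subrank. After deleting $O(n^{p-2})$ of them, we may assume that $\sum_jd_j=n^{p-1}+p-1$. Then~\eqref{eq:window} holds, and $D+\kappa=M$ for the measure $\nu$ of \Cref{lem:unit}. Write $W=W_\nu$.

\emph{The second moment.} On the support of $\nu$ we have $\sum_\bi w_\bi b_\bi b'_\bi\le\max_\bi s_\bi\le\|R_1\|_\op$. Also
\[
        \sum_\bi\lambda_\bi=\sum_{k\ge1}\frac1k\prod_j\Big(\sum_ix_{ji}^k\Big)\le Y .
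\]
So~\eqref{eq:kernel} gives $\calK_\nu(R)\le\exp(Y/2+\|R_1\|_\op)$. Recall that $\|R_1\|_\op$ is at most one and tends to zero in probability. \Cref{prop:large} and \Cref{lem:small}(a) now yield
\begin{equation}\label{eq:W2}
        \E[W^2]\le e^{\zeta/2}+o(1).
\end{equation}

\emph{The fluctuation of the norm.} For $p=3$, the quantity $\zeta$ does not tend to zero. The resulting variance is entirely due to $\|A\|$. To see this, let $v=1-M/N$ and let
\[
        H(A)=v^{-N/2}\exp\big\{-\tfrac12(v^{-1}-1)\|A\|^2\big\}
\]
be the likelihood ratio of $\mathcal N(0,vI_N)$ to $\mathcal N(0,I_N)$. Then
\[
        \E[H^2]=(1-M^2/N^2)^{-N/2}=e^{\zeta/2}+o(1).
\]
If $A$ has law $\mathcal N(0,vI_N)$, then $\rho\,U\cdot A+\eta Z$ has law $\mathcal N(0,v'I_M)$, where $v'=1-\rho^2M/N$. Since $\|b\|\le1$ on the support of $\nu$,
\[
        \E[WH]=\int\frac{\varphi_{\sqrt{v'}}(b)}{\varphi(b)}\,\nu(\dd b)=(1+o(1))\,(v')^{-M/2}=e^{\zeta/2}+o(1).
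\]
With~\eqref{eq:W2}, these identities give $\E[(W-H)^2]\to0$. The variable $\log H$ has bounded mean and variance. Therefore $W\ge1/n$ with probability tending to one.

\emph{From approximate to exact solutions.} If $W(A)\ge1/n$, there are $U\in\calS$ and $b$ in the support of $\nu$ with $L_U(A,b)\ge1/n$. For large $n$, this implies
\[
        \|b-\rho\,U\cdot A\|^2\le\eta^2\big(2M\log(1/\eta)+1+2\log n\big)\le\eta .
\]
Set $A'=A+(U_1^\top,\dots,U_p^\top)\cdot(b/\rho-U\cdot A)$. Then $\|A'-A\|\le2\sqrt\eta$ and $U\cdot A'=b/\rho$. Hence $A'$ belongs to
\[
        \calZ=\{A'':\ X\cdot A''=\langle n\rangle\text{ for some real }X\}.
\]
By \Cref{lem:tube}, $A$ itself belongs to $\calZ$ with probability tending to one.
\end{proof}

\appendix

\section{Supplementary proofs for the regular measures}\label{app:regular}

\subsection{A criterion for \texorpdfstring{\ref{R2}}{(R2)}}

\begin{lemma}\label{lem:criterion}
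Let $\Omega$ be a bounded open subset of a manifold cut out transversally by $pn^2-\kappa$ quadrics in $\R^{pn^2}$, and let $F:\Omega\to\V$ be a polynomial map of degree at most $p$. Suppose that the volume of $\Omega$ is at least $n^{-Cn^2}$, and that at every point:
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item all $\kappa$ singular values of the differential $\dd F$ are at least $n^{-C}$;
\item the diagonal $\pi$ of the orthogonal projection onto the image of $\dd F$ lies in $\Pi_\kappa$.
\end{enumerate}
Then the image under $F$ of the normalized volume on $\Omega$ satisfies~\ref{R2}, if $C_0$ is large enough in terms of $C$ and $p$.
\end{lemma}

\begin{proof}
Let $\Lambda=\operatorname{diag}(h_\bi)$ and $\Phi=\Lambda^{1/2}(F-y)$. Write $J$ for the $\kappa$-dimensional Jacobian. At a given point, choose an $M\times\kappa$ matrix $E$ whose columns are an orthonormal basis of the image of $\dd F$, with $E^\top\Lambda E$ diagonal. By Jensen's inequality,
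\[
        2\log\frac{J\Phi}{JF}=\sum_{k=1}^\kappa\log\Big(\sum_\bi E_{\bi k}^2h_\bi\Big)\ge\sum_\bi\pi_\bi\log h_\bi .
\]
In view of the hypotheses, it remains to show that $\int_\Omega J\Phi\,e^{-\|\Phi\|^2/2}\le n^{O(n^2)}$.

By the Cauchy--Binet formula, $J\Phi\le\sum_I|\det\dd\Phi_I|$, where $I$ ranges over the sets of $\kappa$ coordinates. For almost every $z\in\R^\kappa$, the points of $\Phi_I^{-1}(z)$ are nondegenerate solutions of $pn^2$ equations of degree at most $p$ in $pn^2$ unknowns. By B\'ezout's theorem there are at most $p^{pn^2}$ of them. The area formula therefore bounds the integral by $\binom M\kappa p^{pn^2}(2\pi)^{\kappa/2}=n^{O(n^2)}$.
\end{proof}

To check condition (b), we use the following fact. If $G$ has least singular value at least $\gamma>0$, the projection onto its column space satisfies
\begin{equation}\label{eq:proj}
        G(G^\top G)^{-1}G^\top\preceq\gamma^{-2}GG^\top .
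\end{equation}

\subsection{Proof of \texorpdfstring{\Cref{lem:event}}{the truncation lemma}}

Let $\calE$ be the set of $B$ with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\|B_{(j)}\|_\op^2\le2n^{p-1}$ for every $j$. In particular, $\|B\|^2\le2M$.
\item\label{E2} $\|\sum_jK_j\cdot_jB\|^2\ge\frac12n^{p-1}\sum_j\|K_j\|_\F^2$ for all skew-symmetric $K_1,\dots,K_p$.
\item\label{E3} The inequality in~\ref{R1}, with $\theta=1$, holds for all $b\in\calO\cdot B$ and all $x$.
\end{enumerate}

\paragraph{The set has large measure.}
With high probability, all singular values of the Gaussian matrices $B_{(j)}$ are $(1+o(1))n^{(p-1)/2}$. This gives~\ref{E1}. It also gives $\|K_j\cdot_jB\|^2=(1+o(1))n^{p-1}\|K_j\|_\F^2$, uniformly in $K_j$.

For $j\ne k$, fix the indices of the other modes to view $B$ as $n^{p-2}$ independent Gaussian $n\times n$ matrices $B_u$. The cross term $\langle K_j\cdot_jB,K_k\cdot_kB\rangle$ is a bilinear form in the entries of $K_j^\top$ and $K_k$, with matrix $\sum_uB_u\otimes B_u$. Its expectation is $n^{p-2}\Tr K_j\Tr K_k=0$. Symmetrization and the matrix Khintchine inequality~\cite[Chapter~4]{Tropp} give
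\[
        \E\Big\|\sum_u\big(B_u\otimes B_u-\E[B_u\otimes B_u]\big)\Big\|_\op
        \le C\sqrt{\log n}\,\Big(\sum_u\E\|B_u\|_\op^4\Big)^{1/2}
        \le Cn^{p/2}\sqrt{\log n}.
\]
This is $o(n^{p-1})$, so~\ref{E2} holds with high probability.

For~\ref{E3}, fix $O$ and $x$, and let $b=O\cdot B$. A standard Gaussian $\xi$ satisfies $\E e^{u(\xi^2-1)}\le e^{2u^2}$ for $0\le u\le1/4$. Also $\sum_\bi w_\bi^2\le\prod_j\sum_ix_{ji}\le n^{p-1}r$. Chernoff's bound with parameter $1/(2000p)$ shows that
\[
        \sum_\bi w_\bi(b_\bi^2-1)-\frac{n^{p-1}r}{1000p}\le2000p\,t
\]
with probability at least $1-e^{-t}$. When $\|B\|^2\le2M$, the left-hand side is $n^{O(1)}$-Lipschitz in $O$ and $(\sqrt{x_{ji}})$. Its supremum is therefore within one of its maximum over a fixed net of size $n^{O(n^2)}$. A union bound with $t=Cn^2\log n$ proves~\ref{E3} with high probability.

\paragraph{The measure $\nu_B$ is regular.}
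Only~\ref{R2} remains. Apply \Cref{lem:criterion} with $\Omega=\calO$, whose volume is at least $n^{-Cn^2}$, and $F(O)=O\cdot B$. The differential sends the tangent vector $(O_jK_j)_j$ to $O\cdot\sum_jK_j\cdot_jB$. Thus~\ref{E2} gives condition (a).

Let $t_{kab}=(e_ae_b^\top-e_be_a^\top)\cdot_kB$ for $k\in[p]$ and $a<b$. The image of the differential is spanned by the tensors $O\cdot t_{kab}$. By~\ref{E2}, their Gram matrix is at least $n^{p-1}I$. By~\eqref{eq:proj}, the sum of $\pi$ over a slice in mode $j$ is at most
\[
        n^{1-p}\sum_{k=1}^p\sum_{a<b}\|v^\top\cdot_jt_{kab}\|^2,
\]
where the unit vector $v^\top$ is a row of $O_j$. For $k\ne j$, the inner sum equals $(n-1)\|v^\top\cdot_jB\|^2\le2n^p$. For $k=j$, it is at most $\|B_{(j)}\|_\op^2\sum_{a<b}(v_a^2+v_b^2)\le2n^p$. So each slice sum is at most $2pn$, which gives condition (b).\qed

\subsection{Proof of \texorpdfstring{\Cref{lem:unit}}{the lemma on the diagonal tensor}}

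Let $\Omega$ consist of the tuples $X$ of $n\times n$ matrices with all singular values in $(1/2,2)$ and with unit columns in $X_2,\dots,X_p$. This is a manifold of dimension $\kappa$, on which $\calO$ acts isometrically by left multiplication. It contains every tuple that satisfies the column constraints and whose columns are within $1/(3\sqrt n)$ of those of the identity. So its volume is at least $n^{-Cn^2}$.

Let $F(X)=2^{-p}n^{-1/2}\,X\cdot\langle n\rangle$, and let $\nu$ be the image of the normalized volume on $\Omega$. Then $\nu$ is invariant, its support is as stated, and~\ref{R1} is immediate. We check the conditions of \Cref{lem:criterion}.

Write a tangent vector as $(X_jK_j)_j$. Its image under $\dd F$ is $2^{-p}n^{-1/2}X\cdot t$, where
\[
        t=\sum_j\sum_{a\ne i}(K_j)_{ai}\,e_{j,a,i}+\sum_i\Big(\sum_j(K_j)_{ii}\Big)e_i^{\otimes p}.
\]
Here $e_{j,a,i}$ is the basis tensor with $e_a$ in position $j$ and $e_i$ elsewhere. Since $p\ge3$, the $\kappa$ basis tensors in this formula are distinct. Call their index set $\mathcal I$.

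For $j\ge2$, the unit-column constraint gives $(K_j)_{ii}^2\le4\sum_{a\ne i}(K_j)_{ai}^2$. The second sum in $t$ then controls the diagonal of $K_1$. Hence $\|t\|^2\ge c\sum_j\|K_j\|_\F^2$, and condition (a) follows.

The image of $\dd F$ is spanned by the columns of $X_1\otimes\cdots\otimes X_p$ indexed by $\mathcal I$. This submatrix has least singular value at least $2^{-p}$. Each slice contains $\kappa/n\le pn$ elements of $\mathcal I$. By~\eqref{eq:proj}, the sum of $\pi$ over the slice $\{i_j=a\}$ is at most
\[
        4^p\cdot4^{p-1}\sum_{\bi\in\mathcal I}(X_j)_{ai_j}^2\le16^p\,pn .
\]
This is condition (b).\qed

\section{Supplementary proofs for removing the noise}\label{app:noise}

\subsection{Proof of \texorpdfstring{\Cref{lem:tube}}{the tube lemma}}

Eliminating one block of quantifiers has singly exponential complexity~\cite[Chapter~14]{BPR}. Thus membership in $\calZ$ is determined by the signs of at most $\exp(n^{O(1)})$ nonzero polynomials, each of degree at most $\exp(n^{O(1)})$. Their product $f$ vanishes on the boundary of $\calZ$ and has degree at most $\delta=\exp(n^{O(1)})$. On the event in question, $G$ is within $\eps=2\sqrt\eta$ of this boundary, and so of $\{f=0\}$.

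We use the tube bound of Basu and Lerario~\cite{BL}, which does not require smoothness. If $q\delta\eps\le\sigma$, a uniform point in a ball of radius $\sigma$ in $\R^q$ lies within $\eps$ of $\{f=0\}$ with probability at most $Cq\delta\eps/\sigma$.

Take the centered ball of radius $\sigma=nq$, which contains $G$ with high probability. On this ball, the Gaussian density is at most $\exp(n^{O(1)})$ times the uniform density. The required probability is therefore at most $\exp(n^{O(1)})\sqrt\eta+o(1)=o(1)$.\qed

\subsection{Proof of \texorpdfstring{\Cref{lem:denoise}}{the noise removal lemma}}

We combine integration by parts with polynomial anticoncentration, as in Nourdin and Poly~\cite{NP}.

Let $\P'$ be the law of $(A,U\cdot A+(\eta/\rho)Z)$. Dividing the second tensor by $\rho$ maps $\P_\eta$ to $\P'$, and it changes $\Q$ by $o(1)$ in total variation. Hence $\TV(\P',\Q)\to0$, and it suffices to prove $\TV(\P,\P')\to0$.

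Give $\calS$ the metric induced by the Frobenius norm, and define
\[
        F_A(U)=U\cdot A,\qquad\Delta(A,U)=\det\big(\dd F_A\,\dd F_A^\top\big).
\]

\paragraph{The Jacobian is not too small.}
Let $U_0$ be the tuple of coordinate projections. By invariance, $\Delta(\cdot,U)$ is $\Delta(\cdot,U_0)$ composed with an orthogonal map. The function $\Delta(\cdot,U_0)$ is a homogeneous polynomial of degree $2M$ with coefficients in $2^{-M}\mathbb Z$.

For large $n$, this polynomial is nonzero. Otherwise, by Sard's theorem, the set $\calZ$ of all pairs $(A,U\cdot A)$ would have empty interior. A sample from $\P'$ is within $\sqrt\eta$ of $\calZ$ with high probability. By \Cref{lem:tube}, a sample from $\Q$ would be so with probability $o(1)$, contradicting $\TV(\P',\Q)\to0$.

The top-degree part of the Hermite expansion now gives $\E[\Delta^2]\ge4^{-M}$. The Carbery--Wright inequality~\cite{CW} states that a nonzero polynomial $f$ of degree $k$ in independent standard Gaussians satisfies $\Pr(|f|\le\eps\|f\|_{L^2})\le Ck\eps^{1/k}$. With $\delta_0=2^{-M}M^{-4M}$, we obtain
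\begin{equation}\label{eq:jac}
        \Pr(\Delta\le\delta_0)=O(1/M).
\end{equation}

\paragraph{Small translations have little effect.}
Fix $A$ with $\|A\|\le N$, and fix $z\in\V$. Let $\chi_0:\R\to[0,1]$ be a fixed smooth function that vanishes on $(-\infty,1/2]$ and equals one on $[1,\infty)$. Set $\chi=\chi_0(\Delta/\delta_0)$, and define a smooth vector field on $\calS$ by
\[
        V=\chi\,\dd F_A^\top\big(\dd F_A\,\dd F_A^\top\big)^{-1}z,
\]
with $V=0$ where $\chi=0$. It satisfies $\dd F_A(V)=\chi z$.

The first two covariant derivatives of $F_A$ have norm $n^{O(1)}$, and $\Delta\ge\delta_0/2$ on the support of $\chi$. By Cramer's rule, $|\operatorname{div}V|\le\exp(n^{O(1)})\|z\|$. The manifold $\calS$ is compact and has no boundary. So for every smooth $f:\V\to[-1,1]$, the divergence theorem gives
\[
        \Big|\frac{\dd}{\dd t}\E_U\big[\chi f(F_A+tz)\big]\Big|
        =\big|\E_U\big[f(F_A+tz)\operatorname{div}V\big]\big|
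        \le\exp(n^{O(1)})\|z\| .
\]
Integrating over $t\in[0,1]$, we find that the laws of $F_A(U)$ and $F_A(U)+z$ are at total variation distance at most
\[
        \Pr\nolimits_U(\Delta\le\delta_0)+\exp(n^{O(1)})\|z\| .
\]
Finally, average over $A$ and over $z=(\eta/\rho)Z$. By~\eqref{eq:jac},
\[
        \TV(\P,\P')\le\Pr(\|A\|>N)+O(1/M)+\exp(n^{O(1)})\,\eta=o(1).
\]
This proves the lemma.\qed

\end{document}
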